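\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\hF}{\hat{\mathcal F}}
\newcommand{\hC}{\widehat C}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\cov}{\mathrm{cov}}
\allowdisplaybreaks

\title{Training-conditional coverage of conformal prediction with localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guan's localized conformal prediction is known to reach its nominal coverage on average over the $n$ training samples. We prove that the same procedure nearly reaches it conditionally on them, for every distribution and every fixed localizer, with bounds that involve neither the bandwidth nor the dimension. If the quantile level is chosen from a grid of spacing at least $n^{-1/3}$, the coverage falls short by more than $t$ with probability $O((nt^3)^{-1/2})$. With any grid or none, the probability of such a shortfall at some nominal level is $O((nt^5)^{-1/2})$. Both bounds are optimal up to constants, jointly in $n$ and $t$. In particular, on such grids the worst-case shortfall of Guan's algorithm has exact order $n^{-1/3}$. A random shift of a fixed grid restores the rate $n^{-1/2}$.
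\end{abstract}

\section{Introduction}

Suppose that $Z_i=(X_i,Y_i)\in\real^p\times\real$, $i=1,\ldots,N$, are independent draws from a distribution $\mP$, where $N=n+1$. We see the training samples $D=(Z_1,\ldots,Z_n)$ and the test feature $X_N$, and report a set $\hC(X_N)$ for $Y_N$. As in \cite{guan19}, $\alpha$ denotes the nominal \emph{coverage}. Conformal prediction \cite{vgs} guarantees
\begin{equation}\label{eq:marg}
\bP\{Y_N\in\hC(X_N)\}\ge\alpha\quad\text{for all }\mP .
\end{equation}
Guan \cite{guan19} introduced a localized version. It weights the training scores by a localizer $H(X_N,X_i)$ and thresholds at the weighted quantile of a data-dependent level $\ta$. The main theorem of that paper, \cite[Theorem 3.2]{guan19}, gives a condition on $\ta$ that implies eq.~\eqref{eq:marg}, and its Algorithm~1 searches a grid for the smallest level meeting the condition.

A user has one training set and applies it to many test samples. The coverage that this user experiences is
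\[
\cov_\alpha=\bP\{Y_N\in\hC(X_N)\mid D\},
\]
and eq.~\eqref{eq:marg} says only that $\bE\,\cov_\alpha\ge\alpha$. This is compatible with $\cov_\alpha\approx0$ for nearly a fraction $1-\alpha$ of all training sets, which does happen for some conformal methods \cite{bian}.

We show that it cannot happen here. For every $\mP$, every fixed score function and every fixed localizer, with probability at least $1-\delta$,
\begin{align*}
\cov_\alpha&\ge\alpha-22\,(N\delta^2)^{-1/3}&&\text{at a given $\alpha$, for grids of spacing at least }N^{-1/3},\\
\cov_\alpha&\ge\alpha-13\,(N\delta^2)^{-1/5}&&\text{at all $\alpha$ simultaneously, for any grid or none.}
\end{align*}
The prediction sets are not enlarged in any way. We also prove that the dependence on $N$ and $\delta$ in each line is optimal over the rules to which it applies. The upper bounds come from a connection with Boolean functions: each comparison made by the procedure is the sign of a linear or quadratic function of sums over the sample, and such signs are stable under resampling whatever their coefficients.

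Section~\ref{sec:related} reviews earlier guarantees. Section~\ref{sec:main} states the upper bounds and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:ext} treats data-dependent localizers and scores. Covariate shift and the proofs are in the appendices.

\section{Related work}\label{sec:related}

Without localization and with a fixed score, Vovk \cite{vovk12} showed that $\cov_\alpha\ge\alpha-\sqrt{\log(1/\delta)/(2n)}$ with probability at least $1-\delta$. For full conformal prediction, Bian and Barber \cite{bian} showed that no assumption-free bound of this kind exists. Hore and Barber \cite{hore} observed that localized conformal prediction, in the form given in \cite{guan23}, is full conformal prediction with a local rank as its score. We use this representation throughout.

One line of work recovers training-conditional coverage for full conformal prediction from stability of the score. Liang and Barber \cite{liang} do so for inflated sets. Amann \cite{amann} obtains results uniformly in $\alpha$, and removes the inflation when the score has a bounded density. Gibbs and Cand\`es \cite{gibbs} treat high-dimensional linear models. In our setting inflation means adding a fixed amount to $\ta$, which changes the procedure, and local ranks need not have a density.

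Another line concerns localization directly. Hore and Barber \cite[Appendix A.2]{hore} prove a training-conditional bound for their randomly localized method, which is informative when the local sample size diverges. Conrad et al.\ \cite{conrad} bound the coverage error of that method given both the training set and the test feature, under smoothness and density conditions. For Guan's method, coverage given the test feature is studied under regularity conditions in \cite{guan23,min}. Colombo \cite{colombo} gives PAC-style bounds that assume an estimator of the distribution with bounded error. Conditioning on the test feature is a different goal from ours. We know of no earlier training-conditional bound for the unmodified procedures of \cite{guan19,guan23} that holds for all distributions, and of no earlier lower bound.

The closest classical result is due to Devroye and Wagner \cite{dw}, who bound the mean squared error of the leave-one-out estimate for kernel classifiers by $O(n^{-1/2})$, with a constant depending on the kernel. From the analysis of Boolean functions we borrow three tools. The first is Peres's random partition argument \cite{peres}, applied to polynomial thresholds in \cite{drst,hkm}. The second is Kane's way of adding up influences over disjoint regions \cite{kane}. The third, needed only for Theorems~\ref{thm:uniform} and~\ref{thm:score}, is the recent proof of the asymptotic Gotsman--Linial conjecture \cite{openai}.

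\section{Training-conditional coverage with a fixed score function}\label{sec:main}

Let $V:\real^p\times\real\to[0,\infty)$ be a score function and let $H:\real^p\times\real^p\to[0,1]$ be a localizer, so that $H(x,x)=1$. Both are measurable and \emph{fixed}: they may depend on $n$ and on an independent data set, but not on $Z_1,\ldots,Z_N$. No symmetry or continuity of $H$ is assumed. Put $V_i=V(Z_i)$ and
\[
p_{ij}=\frac{H(X_i,X_j)}{\sum_{k=1}^NH(X_i,X_k)},\qquad
\hF_i=\sum_{j=1}^Np_{ij}\delta_{V_j},\qquad
T_i=\sum_{j=1}^Np_{ij}\one\{V_j<V_i\}\in[0,1).
\]
We call $T_i$ the local rank of sample $i$. Write $\hF_i(v)$ for $\hF_i$ with $V_N$ replaced by $v$, and $\hF=\hF_N(\infty)$. Let $Q(a;\mathcal F)=\inf\{v:\mathcal F((-\infty,v])\ge a\}$ and $\bar v=Q(\ta;\hF)$. Guan's two conditions on $\ta$ are
\begin{equation}
\#\{i\le N:V_i\le Q(\ta;\hF_i)\}\ge\alpha N\tag{G1}
\end{equation}
and
\begin{equation}
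\bar v=\infty\quad\text{or}\quad
\begin{cases}
\#\{i\le n:V_i\le Q(\ta;\hF_i(\bar v))\}\ge\alpha N,\ \text{and}\\
\#\{i\le n:V_i\le Q(\ta;\hF_i(0))\}+1\ge\alpha N.
\end{cases}\tag{G2}
\end{equation}
A \emph{rule at level} $\alpha\in(0,1)$ is a measurable function $\ta(Z_1,\ldots,Z_N)\in(0,1]$ that always satisfies (G1) or (G2). Its prediction set $\hC(x)$ consists of the $y$ for which $V_N\le Q(\ta;\hF)$ at $Z_N=(x,y)$. For $0<\gamma\le1$, a \emph{$\gamma$-grid} is a set $\Gamma\subset(0,1]$ that contains $1$ and whose other points are at least $\gamma$ apart from each other. The value $\ta=1$ always satisfies both conditions.

Three rules will be of interest.
\begin{enumerate}
\item \emph{Guan's algorithm} \cite[Algorithm 1]{guan19} takes the smallest grid point satisfying (G2).
\item The \emph{gridded (G1) rule} takes the smallest grid point satisfying (G1).
\item The \emph{exact rule} \cite{guan23} takes $\ta$ just above the $\lceil\alpha N\rceil$-th smallest $T_i$. It covers if and only if $\#\{i:T_i<T_N\}<\alpha N$.
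\end{enumerate}

\begin{theorem}\label{thm:grid}
Let $Z_1,\ldots,Z_N$ be i.i.d., and let $V$ and $H$ be fixed. Every rule at level $\alpha$ with values in a $\gamma$-grid satisfies $\bE\,\cov_\alpha\ge\alpha$ and, for all $t>0$,
\[
\bP\{\cov_\alpha<\alpha-t\}\le\frac{68}{\sqrt{Nt^3}}+\frac{32}{N\gamma t^2}.
\]
If $\gamma\ge N^{-1/3}$, the probability is at most $100/\sqrt{Nt^3}$.
\end{theorem}

The statement about the mean is Guan's theorem, and the tail bound is new. Theorem~\ref{thm:grid} is the case $w\equiv1$ of Theorem~\ref{thm:shift}. The next result needs no grid, and allows $\alpha$ to be chosen after looking at $D$.

\begin{theorem}\label{thm:uniform}
Let $Z_1,\ldots,Z_N$ be i.i.d., and let $V$ and $H$ be fixed. Take any rules at the levels $\alpha\in(0,1)$, jointly measurable in $\alpha$ and the data, and let $t>0$. Outside an event of probability at most $500/\sqrt{Nt^5}$,
\[
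\cov_\alpha\ge\alpha-t\quad\text{for all }\alpha\in(0,1).
\]
Moreover, $\int_0^1\bP\{\cov_\alpha<\alpha-t\}\,d\alpha\le86/\sqrt{Nt^3}$.
\end{theorem}

The following heuristic explains the exponents. A region of probability $t$ holds about $Nt$ training samples, and this count fluctuates by $\sqrt{Nt}$. With probability about $(Nt)^{-1/2}$, the region is so close to a decision boundary that a test sample falling in it pushes it across. All test samples from the region may then be missed. There are $1/t$ regions that can meet a given boundary, which suggests $(Nt^3)^{-1/2}$. When $\alpha$ is free, a tie between any two regions is a boundary for some $\alpha$, and the $1/t^2$ pairs suggest $(Nt^5)^{-1/2}$.

\subsection{Choice of the grid}

The term $(Nt^3)^{-1/2}$ arises when local ranks accumulate at a grid point. Placing the grid at random removes it.

\begin{proposition}\label{prop:random}
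In the setting of Theorem~\ref{thm:grid}, draw $\xi$ uniformly from $[0,1)$, once and independently of the data. Use the grid $\{1\}\cup\big(\gamma(\xi+\mathbb Z)\cap(0,1)\big)$, and let $\cov_\alpha$ be the coverage given $D$ and $\xi$. Then
\[
\bP\{\cov_\alpha<\alpha-t\}\le\frac{16}{N\gamma t^2}.
\]
\end{proposition}

\section{Worst-case study with a fixed score function}\label{sec:lower}

In this section $V(x,y)=|y|$. The first result shows that the bound $100/\sqrt{Nt^3}$ has the right order at every nominal level, and that Guan's algorithm itself can lose $N^{-1/3}$.

\begin{theorem}\label{thm:lowergrid}
For all $\alpha,\tau\in(0,1)$ there is $c>0$ such that the following hold for $n\ge1/c$, with $p=1$.
\begin{enumerate}
\item[(a)] For each $t\in(0,c]$ there are a distribution and a fixed localizer for which the exact rule, and the gridded (G1) rule on any grid containing $\tau$, satisfy
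\[
\bP\{\cov_\alpha<\alpha-t\}\ge c\min\{1,(Nt^3)^{-1/2}\}.
\]
\item[(b)] There are a distribution and a fixed localizer for which Guan's algorithm, on any grid containing $\tau$, satisfies $\bP\{\cov_\alpha<\alpha-cN^{-1/3}\}\ge c$.
\end{enumerate}
\end{theorem}

The localizers in Theorem~\ref{thm:lowergrid} are built for the purpose. The simultaneous bound is attained by the ordinary distance-based localizer, in high dimension.

\begin{theorem}\label{thm:loweruniform}
There is $c>0$ such that, for $n\ge1/c$ and $t\in(0,c]$, there are a dimension $p$ and a distribution for which the exact rule with $H(x,x')=\one\{\|x-x'\|_2\le\sqrt2\}$ satisfies
\[
\bP\{\cov_\alpha<\alpha-t\text{ for some }\alpha\in(0,1)\}\ge c\min\{1,(Nt^5)^{-1/2}\}.
\]
\end{theorem}

\section{Extensions}\label{sec:ext}

\subsection{Data-dependent localizers}

The marginal guarantee of \cite{guan19} allows $H$ to depend on the unordered set $\{X_1,\ldots,X_N\}$. The main instance is the nearest-neighbor localizer, which gives weight $1$ to the $h$ samples closest to $X_i$, including $X_i$, and weight $0$ to the rest.

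\begin{proposition}\label{prop:nn}
Suppose that the features have a density, $V$ is fixed, and $H$ is the nearest-neighbor localizer with $1\le h\le N$. Every rule at level $\alpha$ satisfies $\bP\{\cov_\alpha<\alpha-t\}\le16h/(Nt^2)$. Proposition~\ref{prop:random} also holds, for every $h$.
\end{proposition}

Arbitrary dependence on the features cannot be allowed. The next example adapts the modular sum construction of \cite{bian}.

\begin{example}
Let $X_i$ be uniform on $[0,1)$, let $V_i=X_i$, and fix $a\in(\alpha,1)$. Let $\theta_i$ be the fractional part of $\sum_{j\le N}X_j-X_i$. For $j\ne i$, let sample $i$ give sample $j$ the weight $\one\{\theta_i>a,\ X_j<X_i\}$.

The condition $\theta_i\le a$ says that $X_i$ lies in a certain arc of length $a$ modulo $1$. By the Glivenko--Cantelli theorem, with probability tending to one every such arc contains at least $\alpha N$ training samples. These samples have $\hF_i(v)=\delta_{V_i}$, so (G2) holds for every $\ta$ and every $X_N$. On a grid containing a fixed $\tau<1$, Guan's algorithm therefore takes $\ta\le\tau$.

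Now $\theta_N$ is uniform and depends only on $D$. If $\theta_N>a$, then $T_N=r/(r+1)$ with $r=\#\{j:X_j<X_N\}$, and coverage requires $r<\tau/(1-\tau)$. Hence $\liminf_n\bP\{\cov_\alpha<\epsilon\}\ge1-a$ for every $\epsilon>0$.
\end{example}

\subsection{Data-dependent score functions}

The proof of Theorem~\ref{thm:uniform} also applies to unlocalized full conformal prediction. Here $V_i=V(Z_i,\{Z_1,\ldots,Z_N\})$ is real valued, and the test sample is covered when $\#\{i:V_i<V_N\}<\alpha N$. Say that the scores have \emph{degree} $d\ge1$ if, for each value of $(Z_1,Z_N)$, the sign of $V_1-V_N$ equals the sign of a polynomial of degree at most $d$ in finitely many sums $\sum_{j=2}^n\psi(Z_j)$. The polynomial and the functions $\psi$ may depend on $(Z_1,Z_N)$.

\begin{theorem}\label{thm:score}
For i.i.d.\ data and scores of degree $d$, full conformal prediction satisfies both conclusions of Theorem~\ref{thm:uniform}, with $250d$ and $43d$ in place of $500$ and $86$.
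\end{theorem}

The negative of a kernel density estimate has degree $1$. The absolute residual of a Nadaraya--Watson fit whose kernel is a fixed localizer has degree $4$, as one sees by squaring and clearing denominators.

\section{Discussion}

With a fixed localizer, localized conformal prediction has training-conditional coverage without assumptions. In the worst case, localization slows the rate from $n^{-1/2}$ to $n^{-1/3}$, or to $n^{-1/5}$ when all levels are required at once. We have not optimized the constants, and the bounds should be read as rates rather than as numerical corrections for moderate $n$.

Two questions are left open. For the exact rule at a single prescribed level, our results place the worst-case shortfall between $n^{-1/3}$ and $n^{-1/5}$, and give $n^{-1/3}$ only on average over the level. For Guan's algorithm on a grid of spacing at least $N^{-1/3}$ we have determined the rate, but we have shown the dependence on $\delta$ to be optimal only for the less conservative rules based on (G1).

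\appendix

\section{Training-conditional coverage under covariate shift}

Suppose that the test feature has density $w$ with respect to the distribution of the training features, and that the law of $Y$ given $X$ is unchanged \cite{tibs}. Write $w_i=w(X_i)$. The weighted conditions of \cite[Appendix A]{guan19} are obtained from (G1) and (G2) by counting sample $i$ with weight $w_i$, replacing $\alpha N$ by $\alpha\sum_{j\le N}w_j$, and replacing the added $1$ by $w_N$. Rules are defined as before, and $\cov_\alpha$ now refers to the shifted test distribution. Bounds for methods without localization can be found in \cite{px}.

\begin{theorem}\label{thm:shift}
Let $V$ and $H$ be fixed and let $w\le W$. Every weighted rule at level $\alpha$ with values in a $\gamma$-grid satisfies $\bE\,\cov_\alpha\ge\alpha$ and
\[
\bP\{\cov_\alpha<\alpha-t\}\le68\sqrt{\frac{W}{Nt^3}}+\frac{32W}{N\gamma t^2}\qquad\text{for all }t>0.
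\]
\end{theorem}

\section{Proofs}

Section~\ref{app:common} reduces the upper bounds to a question about resampling. Sections~\ref{app:grid} and~\ref{app:uniform} answer it with and without a grid. The lower bounds are proved last.

\subsection{Reduction to resampling}\label{app:common}

We take all of $Z_1,\ldots,Z_N$ i.i.d.\ from the training distribution. Then $\bE w_i=1$ and $\cov_\alpha=\bE[w_N\one\{V_N\le\bar v\}\mid D]$. Without covariate shift, $w\equiv W=1$. For a finitely supported $\mathcal F$, a real $v$ and $a\in(0,1]$,
\begin{equation}\label{eq:quant}
v\le Q(a;\mathcal F)\iff\mathcal F((-\infty,v))<a .
\end{equation}
In particular, the test sample is covered if and only if $T_N<\ta$.

\begin{lemma}\label{lem:miss}
If a rule does not cover the test sample, then $\sum_{i:T_i<\ta}w_i\ge\alpha\sum_jw_j$.
\end{lemma}

\begin{proof}
By eq.~\eqref{eq:quant}, the conclusion is the weighted form of (G1). Suppose that (G2) holds instead. Since $\bar v<V_N<\infty$, its first inequality holds. Lowering $V_N$ to $\bar v$ cannot decrease the mass below $V_i$. So every $i$ counted in that inequality has $T_i\le\hF_i(\bar v)((-\infty,V_i))<\ta$.
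\end{proof}

Attach independent uniform labels $U_i$ to the samples and put $\zeta_i=(Z_i,U_i)$. Give each sample a \emph{key} $\kappa_i$, a real function of $Z_i$ and the unordered data. Write $j\prec i$ if $(\kappa_j,U_j)$ precedes $(\kappa_i,U_i)$ lexicographically. Distribute the mass $\alpha\sum_jw_j$ greedily in this order:
\[
\phi_i=\min\Big\{w_i,\Big(\alpha\sum_jw_j-\sum_{j\prec i}w_j\Big)_+\Big\},\qquad F_i=\phi_i-\alpha w_i .
\]
Then $-\alpha w_i\le F_i\le(1-\alpha)w_i$, and $\sum_iF_i=0$ almost surely.

For a general rule we use $\kappa_i=T_i$. For a rule with values in a grid $\Gamma$ we may instead use the \emph{grid key} $\kappa_i=\#\{\tau\in\Gamma:\tau\le T_i\}$. In both cases $T_i<\ta\le T_N$ implies $i\prec N$. By Lemma~\ref{lem:miss}, $\phi_N=0$ whenever the test sample is not covered. Therefore
\begin{equation}\label{eq:G}
\cov_\alpha-\alpha\ge G:=\bE[F_N\mid\zeta_1,\ldots,\zeta_n],\qquad \bE G=\frac1N\,\bE\sum_iF_i=0 .
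\end{equation}
This recovers marginal coverage.

For an integer $m\ge1$, let $\zeta'$ be obtained from $\zeta=(\zeta_1,\ldots,\zeta_N)$ by replacing each coordinate, independently with probability $1/m$, by a fresh copy. Primes denote quantities computed from $\zeta'$. Put $\Delta_m=\bE|F_N-F_N'|$.

\begin{lemma}\label{lem:conc}
For any key, any $m\ge1$ and any $t>0$,
\[
\bP\{|G|>t\}\le\frac2t\Big(1+\frac{mW}{Nt}\Big)\Delta_m .
\]
\end{lemma}

\begin{proof}
Let $F_i=\sum_{J\subset[N]}F_i^J$ be the orthogonal Hoeffding decomposition \cite[Chapter 8]{odonnell}, so that $G=\sum_{J\subset[n]}F_N^J$. By symmetry, for $|J|=r$ the $L^2$ norm of $F_i^J$ takes one value $a_r$ when $i\notin J$ and one value $b_r$ when $i\in J$. Also, for $I\subset J$, the function $\bE[F_i\mid\zeta_I]$ is the same for all $i\notin J$, and hence so is $F_i^J$. For $J\subset[n]$, the $J$-component of $\sum_iF_i=0$ thus reads
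\[
(N-r)F_N^J=-\sum_{i\in J}F_i^J .
\]
It follows that $(N-r)a_r\le rb_r$. Let $g_r$ and $f_r$ be the squared norms of the degree $r$ parts of $G$ and $F_N$. For $1\le r\le n$ we have $g_r=\binom nra_r^2$ and $\binom n{r-1}=\frac r{N-r}\binom nr$, so
\[
f_r=\binom nra_r^2+\binom n{r-1}b_r^2\ge g_r\Big(1+\frac{N-r}r\Big)=\frac Nr\,g_r .
\]
Moreover $g_0=g_N=0$.

Put $\rho=1-1/m$ and $\bar G=\bE[G'\mid\zeta]$. This averaging multiplies the degree $r$ part by $\rho^r$. Since $r\rho^{2r}\le\sum_{j<r}\rho^j=m(1-\rho^r)$,
\[
\bE\bar G^2\le\frac1N\sum_{r\ge1}r\rho^{2r}f_r\le\frac mN\sum_{r\ge1}(1-\rho^r)f_r
=\frac m{2N}\,\bE(F_N-F_N')^2\le\frac{mW}{2N}\Delta_m .
\]
Next, $G-G'$ is the conditional expectation of $F_N-F_N'$ given $(\zeta_i,\zeta_i')_{i\le n}$, so $\bE|G-\bar G|\le\bE|G-G'|\le\Delta_m$. Apply Markov's inequality to the events $|G-\bar G|>t/2$ and $\bar G^2>t^2/4$.
\end{proof}

We may always assume $t\le1$. We will often take $m=\lceil s\rceil$ with $s=Nt/W$. The bounds obtained in this way are trivial when $s<1$. When $s\ge1$ we have $1\le m/s\le2$, and so
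\begin{equation}\label{eq:m}
\frac{1+m/s}{\sqrt m}\le\frac3{\sqrt{2s}},\qquad\frac{1+m/s}m\le\frac2s .
\end{equation}

\paragraph{The random partition.}
To bound $\Delta_m$ we follow \cite{peres}. Condition on one or two samples that are not resampled. For each remaining index $j$, draw independently two copies $Z_j^{+1},Z_j^{-1}$ and a uniform label $\ell_j\in[m]$. For $\sigma\in\{\pm1\}^m$, let $Z(\sigma)$ have coordinates $Z_j^{\sigma_{\ell_j}}$, and let $\sigma^l$ be $\sigma$ with coordinate $l$ flipped. If $\sigma$ and $l$ are uniform, then $(Z(\sigma),Z(\sigma^l))$ has the law of $(Z,Z')$ on these indices. Given the copies and the labels, every sum $\sum_j\psi(Z_j(\sigma))$ is an affine function of $\sigma$. For a function $g$ on the cube, write
\[
I(g)=\sum_{l=1}^m\bP_\sigma\{g(\sigma)\ne g(\sigma^l)\}.
\]

\subsection{Proofs of Theorems \ref{thm:grid}, \ref{thm:shift} and Propositions \ref{prop:random}, \ref{prop:nn}}\label{app:grid}

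Let $\bP_z$ and $\bE_z$ denote conditioning on $Z_N=z$ and on sample $N$ not being resampled. Put $q(z)=\bP_z\{\kappa_N\ne\kappa_N'\}$.

\begin{lemma}\label{lem:keys}
For any key, $\Delta_m\le4/m+2\,\bE[w_Nq(Z_N)]$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of indices that are resampled or whose key changes. The other indices keep their weights and their relative order. List those of positive weight in that order. Both $(\phi_i/w_i)$ and $(\phi_i'/w_i)$ have the form $(1,\ldots,1,\theta,0,\ldots,0)$ with $\theta\in[0,1]$, so one sequence dominates the other. Hence the differences $F_i-F_i'$, $i\notin\mathcal B$, have a common sign. Since $\sum_i(F_i-F_i')=0$,
\[
\sum_i|F_i-F_i'|\le2\sum_{i\in\mathcal B}|F_i-F_i'|\le2\sum_{i\in\mathcal B}\max(w_i,w_i').
\]
By exchangeability, $\Delta_m\le2\,\bE[\max(w_N,w_N')\one\{N\in\mathcal B\}]$. The event that $N$ is resampled contributes at most $2/m$ to this expectation, and its complement at most $\bE[w_Nq(Z_N)]$.
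\end{proof}

\begin{lemma}\label{lem:cross}
Let $H$ be fixed. For every $z$ we have $\bE_z|T_N-T_N'|\le2/m$. For the grid key of a $\gamma$-grid,
\[
q(z)\le\frac8{\sqrt m}+\frac2{m\gamma}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the resampled set, and let $T^\circ$ be the local rank of sample $N$ after deleting $R$. Then $|T_N-T^\circ|\le\sum_{j\in R}p_{Nj}$. This has mean at most $1/m$, because $R$ is independent of $Z$. The same holds for $T_N'$, which proves the first claim.

For the second claim, use the random partition and fix the copies and labels. The local rank of sample $N$ is $T(\sigma)=A(\sigma)/B(\sigma)$, with $A,B$ affine and $B\ge1$. For real $\tau$, put
\[
g_\tau=\one\{T\ge\tau\}=\one\{A-\tau B\ge0\},\qquad L_\tau=\sum_le_l(\tau)\sigma_l,
\]
where $e_l(\tau)$ is the sign of the coefficient of $\sigma_l$ in $A-\tau B$, taken to be $+1$ if the coefficient is zero. Any $\{0,1\}$-valued $g$ satisfies $\bP_\sigma\{g(\sigma)\ne g(\sigma^l)\}\ge2\,\bE_\sigma[g\,e_l(\tau)\sigma_l]$, with equality if $g$ is nondecreasing in $e_l(\tau)\sigma_l$. Thus $I(g)\ge2\,\bE_\sigma[gL_\tau]$, with equality for $g=g_\tau$.

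Let $\Gamma_0=\Gamma\setminus\{1\}$ and $0<u<\gamma$. The intervals $[\tau,\tau+u)$, $\tau\in\Gamma_0$, are disjoint, so
\begin{equation}\label{eq:kane}
\sum_{\tau\in\Gamma_0}\big(I(g_\tau)-I(g_{\tau+u})\big)
\le2\,\bE_\sigma\sum_{\tau\in\Gamma_0}\one\{\tau\le T<\tau+u\}L_\tau
\le2\,\bE_\sigma\max_{\tau\ge0}|L_\tau| .
\end{equation}
Each $e_l(\tau)$ changes at most once as $\tau$ increases. Order the coordinates by the time of this change. Then every $L_\tau$ equals $\sum_{l>k}e_l(0)\sigma_l-\sum_{l\le k}e_l(0)\sigma_l$ for some $k$. Doob's $L^2$ inequality, applied to each of the two sums, gives $\bE_\sigma\max_{\tau\ge0}|L_\tau|\le4\sqrt m$. Averaging eq.~\eqref{eq:kane} over $u\in(0,\gamma)$, we get
\[
\sum_{\tau\in\Gamma_0}I(g_\tau)\le8\sqrt m+\frac1\gamma\int_\real I(g_\tau)\,d\tau
=8\sqrt m+\frac1\gamma\sum_l\bE_\sigma|T(\sigma)-T(\sigma^l)| .
\]
Since $T<1$, the key changes only if some $g_\tau$ with $\tau\in\Gamma_0$ changes. Divide by $m$, average over the copies and labels, and use the first claim.
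\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:shift} and~\ref{thm:grid}]
Lemmas~\ref{lem:keys} and~\ref{lem:cross} give $\Delta_m\le16/\sqrt m+8/(m\gamma)$. By Lemma~\ref{lem:conc} and eq.~\eqref{eq:m},
\[
\bP\{|G|>t\}\le\frac{68}{t\sqrt s}+\frac{32}{t\gamma s},\qquad s=\frac{Nt}W .
\]
Together with eq.~\eqref{eq:G}, this is Theorem~\ref{thm:shift}. For the last claim of Theorem~\ref{thm:grid} we may assume $Nt^3\ge1$, and then $\gamma\ge N^{-1/3}$ gives $N\gamma t^2\ge(Nt^3)^{2/3}\ge(Nt^3)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
The shifted grid separates $T_N$ from $T_N'$ with probability at most $|T_N-T_N'|/\gamma$. So the average of $q(z)$ over $\xi$ is at most $2/(m\gamma)$, and by Lemma~\ref{lem:keys} that of $\Delta_m$ is at most $8/(m\gamma)$. Apply Lemma~\ref{lem:conc} for each $\xi$, average, and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nn}]
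Eq.~\eqref{eq:G} and Lemmas~\ref{lem:conc} and~\ref{lem:keys} do not require $H$ to be fixed. Distances are almost surely distinct. Let $r$ and $r'$ count the resampled indices among the neighbors of $X_N$ before and after resampling. Each has $\bE_z$-mean $(h-1)/m$. The neighbors that are not resampled form, both before and after, an initial segment of the samples that are not resampled, ordered by distance. So the two neighborhoods share at least $h-\max(r,r')$ samples, and $\bE_z|T_N-T_N'|\le\bE_z(r+r')/h\le2/m$. This is all that the proof of Proposition~\ref{prop:random} uses.

For an arbitrary rule take $\kappa_i=T_i$. Since $hT_i$ is an integer, $q(z)\le2h/m$, and so $\Delta_m\le8h/m$. Let $m\to\infty$ in Lemma~\ref{lem:conc}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:uniform} and \ref{thm:score}}\label{app:uniform}

The next lemma is the main theorem of \cite{openai}. As that source is a recent preprint, we include a proof, for which we claim no originality.

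\begin{lemma}[\cite{openai}]\label{lem:GL}
If $\Psi$ is a real polynomial of degree at most $d$ with no zero on $\{\pm1\}^m$, then $I(\operatorname{sign}\Psi)\le8d\sqrt m$.
\end{lemma}

\begin{proof}
Since $I\le m$, we may assume $d\le\sqrt m$. In the Euclidean space of functions on the cube, let $\mathcal V_k=\{|\Psi|^{1/2}f:\deg f\le k\}$. Let $\Pi_k$ be the orthogonal projection onto $\mathcal V_k\ominus\mathcal V_{k-1}$, which has rank $\binom mk$. Put $\Lambda=\sum_k(k-m/2)\Pi_k$.

Multiplication by $\sigma_l$ is a symmetric operator $S_l$ of norm $1$ that maps $\mathcal V_k$ into $\mathcal V_{k+1}$. So $\Pi_jS_l\Pi_k=0$ for $|j-k|>1$, and
\[
2\mathrm i(\Lambda S_l-S_l\Lambda)=e^{\mathrm i\pi\Lambda/2}S_le^{-\mathrm i\pi\Lambda/2}-e^{-\mathrm i\pi\Lambda/2}S_le^{\mathrm i\pi\Lambda/2}.
\]
Hence $\Lambda S_l-S_l\Lambda$ has norm at most $1$. Its row $\sigma$ gives
\begin{equation}\label{eq:row}
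\sum_{\omega:\,\omega_l\ne\sigma_l}\Lambda_{\sigma\omega}^2\le\frac14 .
\end{equation}
Let $\nu_j$ be $2^{-m}$ times the sum of $\Lambda_{\sigma\omega}^2$ over ordered pairs at Hamming distance $j$. Then $\sum_j\nu_j=2^{-m}\operatorname{tr}\Lambda^2=m/4$, and $\sum_jj\nu_j\le m/4$ by eq.~\eqref{eq:row}. It follows that $m/4-\nu_1\le2\nu_0$. Let $\nu_*$ be the part of $\nu_1$ coming from edges on which $\Psi$ changes sign. Every edge has $\Lambda_{\sigma\omega}^2\le1/4$, so
\[
\tfrac14I(\operatorname{sign}\Psi)-\nu_*\le\tfrac m4-\nu_1\le2\nu_0 .
\]

Let $\Theta$ be multiplication by $\operatorname{sign}\Psi(\sigma)\prod_l\sigma_l$. This function takes equal values at the two ends of any edge on which $\Psi$ changes sign. Therefore
\[
I(\operatorname{sign}\Psi)\le8(\nu_0+\nu_*)\le2\cdot2^{-m}\|\Lambda\Theta+\Theta\Lambda\|_F^2=2\,\bE(J_1+J_2-m)^2,
\]
where $\bP\{J_1=j,J_2=k\}=2^{-m}\|\Pi_j\Theta\Pi_k\|_F^2$. Both marginals are $\mathrm{Bin}(m,1/2)$, since $\Theta$ is orthogonal. Also $J_1+J_2\ge m-d$, since $\sum_\sigma\Psi f_1f_2\prod_l\sigma_l=0$ when $\deg(\Psi f_1f_2)<m$.

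Put $a=J_1-m/2+d$ and $b=m/2-J_2$. Then $a\ge b$, and $a$ has the law of $b+d$. Using $(a-b)^2\le2(a|a|-b|b|)$ and $\bE|b|\le\sqrt m/2$,
\[
\bE(J_1+J_2-m)^2=\operatorname{Var}(a-b)\le2\,\bE\big[(b+d)|b+d|-b|b|\big]\le4d\,\bE|b|+2d^2\le4d\sqrt m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:uniform} and~\ref{thm:score}]
Here $w\equiv1$. For Theorem~\ref{thm:score} take $\kappa_i=V_i$. Eq.~\eqref{eq:G} holds, because $\phi_N=0$ when $\#\{i:V_i<V_N\}\ge\alpha N$. For Theorem~\ref{thm:uniform} take $\kappa_i=T_i=A_i/B_i$, where $A_i=\sum_jH(X_i,X_j)\one\{V_j<V_i\}$ and $B_i=\sum_jH(X_i,X_j)$. The sign of $T_1-T_N$ is that of $A_1B_N-A_NB_1$, so these keys have degree $d=2$.

Condition on $\zeta_1,\zeta_N$ and on neither being resampled, and use the random partition. The event $1\prec N$ is $\{\Psi>0\}$ or $\{\Psi\ge0\}$ for a polynomial $\Psi(\sigma)$ of degree at most $d$. Adding a small constant of the appropriate sign removes the zeros of $\Psi$ and preserves the event. By Lemma~\ref{lem:GL}, and allowing for the resampling of $1$ or $N$, the order of samples $1$ and $N$ changes with probability at most $2/m+8d/\sqrt m\le10d/\sqrt m$.

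Let $r=\#\{j:j\prec N\}$, so that $\phi_N=\min\{1,(\alpha N-r)_+\}$. The order does not depend on $\alpha$. Showing the dependence on $\alpha$ in the notation, we obtain
\[
\int_0^1\Delta_m(\alpha)\,d\alpha=\frac{\bE|r-r'|}N\le\frac{10d}{\sqrt m}.
\]
Lemma~\ref{lem:conc} and eq.~\eqref{eq:m} now give
\begin{equation}\label{eq:avg}
\int_0^1\bP\{|G_\alpha|>t\}\,d\alpha\le\frac{43d}{\sqrt{Nt^3}},
\end{equation}
which proves the integrated bound.

The function $\alpha+G_\alpha=\bE[\phi_N\mid\zeta_1,\ldots,\zeta_n]$ is nonnegative and nondecreasing in $\alpha$. If $\cov_\alpha<\alpha-t$ for some $\alpha$, then $G_\alpha<-t$. So $\alpha>t$, and $G_\beta<-t/2$ for all $\beta\in[\alpha-t/2,\alpha]$. By Markov's inequality and eq.~\eqref{eq:avg}, the set $\{\beta:|G_\beta|>t/2\}$ has measure at least $t/2$ with probability at most
\[
\frac2t\cdot\frac{43d}{\sqrt{N(t/2)^3}}\le\frac{250d}{\sqrt{Nt^5}}.\qedhere
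\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lowergrid}}

We use two elementary facts here and in the next proof. A simple random walk of length $m$ takes any given value with probability at most $(m+1)^{-1/2}$, and for even $m\ge2$ it vanishes with probability at least $(2m)^{-1/2}$. A binomial variable with success probability at most $1/2$ is even with probability at least $1/2$. In this proof constants depend only on $\alpha$ and $\tau$, and $n$ is large.

\paragraph{Construction.}
Let $\beta=\min(\alpha,1-\alpha)$ and $L=\lceil2\tau/(1-\tau)\rceil$. For an integer $1\le K\le n^{1/3}$, put $\mu=\beta/(4K)$. The population consists of an \emph{anchor} class of mass $L/n$, a \emph{free} class of mass $\mu_0$, $K$ pairs $\{u,\bar u\}$ of classes of mass $\mu$ each, and a \emph{blocked} class with the remaining mass. We will have $|\mu_0+K\mu-\alpha|\le\beta/4$, so all masses are nonnegative. The classes occupy disjoint unit intervals, and $X$ is uniform within each. Let $Y=0$ on the anchor class and $Y=1$ elsewhere.

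Fix $s\in\{\pm1\}$. For $x\ne x'$, let $H(x,x')=0$ if $x$ is free or an anchor, and let $H(x,x')=\one\{x'\text{ is an anchor}\}$ if $x$ is blocked. For $x$ in a paired class $u$, let
\[
H(x,x')=\begin{cases}\lambda&\text{if $x'$ is an anchor},\\
\big(1+s\one\{x'\in\bar u\}-s\one\{x'\in u\}\big)/N&\text{otherwise},\end{cases}
\]
where $(1-\tau)\lambda L=\tau\{1+(n-L+s-\frac12)/N\}$. The choice of $L$ ensures $0<\lambda\le1$.

Suppose that there are exactly $L$ training anchors and that the test sample is not an anchor. Free samples then have $T_i=0$, and blocked samples have $T_i=L/(L+1)\ge\tau$. Let $n_u$ and $M_u$ be the sizes of class $u$ among the $n$ training samples and among all $N$ samples. A sample in a paired class $u$ has $T_i=A_i/B_i$, with $A_i=\lambda L$ and $B_i-A_i=1+\{n-L+s+s(M_{\bar u}-M_u)\}/N$. Hence
\begin{equation}\label{eq:margin}
\tau B_i-A_i=\frac\tau N\Big\{s(M_{\bar u}-M_u)+\frac12\Big\},
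\end{equation}
and $T_i<\tau$ exactly when this is positive.

Let $m_k$ and $d_k$ be the sum and the difference of the two training counts in pair $k$. Let $n_0$ be the number of free training samples, and put $S=n_0+\frac12\sum_km_k$. Define $\mathcal E$ as the event that
\begin{itemize}
\item there are exactly $L$ training anchors;
\item $n\mu\le m_k\le3n\mu$ for all $k$, and at least $K/4$ of the $m_k$ are even;
\item $S\ge n(\mu_0+K\mu)-2\sqrt n$.
\end{itemize}
The probability of the first condition tends to $e^{-L}L^L/L!>0$. Given it, $m_k$ has mean $2n\mu$, and $S$ has mean $n(\mu_0+K\mu)$ and variance at most $n/4$. By Chebyshev's inequality, the bounds on the $m_k$ fail with probability at most $2K/(n\mu)=o(1)$, and the bound on $S$ with probability at most $1/16$. The expected number of even $m_k$ is at least $K/2$, so the parity condition has probability at least $1/3$. Thus $\bP(\mathcal E)\ge c$.

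From now on we condition on values of the anchor count, $n_0$ and $(m_k)$ for which $\mathcal E$ holds. The $d_k$ are then independent simple random walks of lengths $m_k$.

\paragraph{Part (a).}
Take $s=1$ and $\mu_0+K\mu=\alpha+\mu/2$. Some $d_k$ vanishes with probability at least
\[
1-\big(1-(6n\mu)^{-1/2}\big)^{K/4}\ge c\min\{1,\sqrt{K^3/n}\}.
\]
Given which $d_k$ vanish, each $|d_k|$ has mean at most $2\sqrt{m_k}$, because $\bP\{d_k\ne0\}\ge1/2$. So $\sum_k|d_k|\le4\sqrt{nK}$ with conditional probability at least $1/2$. Suppose that both events occur.

By eq.~\eqref{eq:margin}, class $u$ has $T_i<\tau$ exactly when $M_u\le M_{\bar u}$. For almost every test sample that is not an anchor,
\[
\#\{i:T_i<\tau\}\ge S-\tfrac12\sum_k|d_k|\ge n\alpha+\frac{n\mu}2-4\sqrt{nK}\ge\alpha N,
\]
provided that $K\le c_1n^{1/3}$ for a small constant $c_1$. So $\tau$ satisfies (G1), and neither rule covers unless $T_N<\tau$. For a test sample in class $u$ this requires $n_u<n_{\bar u}$. At most one class in each pair qualifies, and none does in a tied pair. Therefore
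\[
\cov_\alpha\le\mu_0+(K-1)\mu+L/n<\alpha-\mu/4 .
\]
Choose $K=\min\{\lfloor\beta/(16t)\rfloor,\lfloor c_1n^{1/3}\rfloor\}$. Then $\mu/4\ge t$, and the probability obtained is at least $c\min\{1,(Nt^3)^{-1/2}\}$.

\paragraph{Part (b).}
Take $s=-1$, $K=\lfloor n^{1/3}\rfloor$ and $\mu_0+K\mu=\alpha-\eta$, where $\eta=K\sqrt{n\mu}/(32n)$ has order $n^{-1/3}$. Since $\bP\{|d_k|<3/\tau\}\le C/K$, with probability at least $c$ all $k$ have $|d_k|\ge3/\tau$. By the central limit theorem, $|d_k|\ge\sqrt{n\mu}/2$ with probability at least $1/2$, and conditioning on the preceding event only increases this probability. With conditional probability at least $1/3$, this inequality holds for at least $K/4$ pairs, and then $\frac12\sum_k|d_k|\ge2n\eta$. Suppose that both events occur, and that the test sample is not an anchor.

For a training sample in the larger class of its pair, $M_u-M_{\bar u}\ge2/\tau$, so the quantity in eq.~\eqref{eq:margin} exceeds $2/N$. Replacing $V_N$ by any $v$ leaves $B_i$ unchanged and increases $A_i$ by at most $2/N$. Such samples, as well as the free ones, thus satisfy $V_i\le Q(\tau;\hF_i(v))$ for every $v$. Their number is
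\[
S+\tfrac12\sum_k|d_k|\ge n\alpha+n\eta-2\sqrt n\ge\alpha N .
\]
So $\tau$ satisfies (G2), and the algorithm takes $\ta\le\tau$. A test sample that is blocked, or lies in the smaller class of its pair, has $T_N\ge\tau$. Hence $\cov_\alpha\le\mu_0+K\mu+L/n<\alpha-\eta/2$.\qed

\subsection{Proof of Theorem \ref{thm:loweruniform}}

Let $2\le K\le c_2n^{1/5}$, with $c_2$ a small constant and $n$ large, and put $\mu=1/(2K)$. Take $K$ mutually orthogonal subspaces, and in each a regular simplex with $n^4$ unit vertices centered at the origin. Class $0$ has mass $1/2$, with $X=0$ and $Y=0$. Class $a\in[K]$ has mass $\mu$, with $X$ uniform on the vertices of the $a$-th simplex and $Y=1$. Two distinct points of the support are more than $\sqrt2$ apart exactly when they lie in the same simplex.

Let $n_a$ and $M_a$ be the class sizes without and with the test sample. If no vertex is drawn twice, then samples in class $0$ have $T_i=0$, and samples in class $a\ge1$ have
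\[
T_i=\frac{M_0}{N-M_a+1},
\]
which is strictly increasing in $M_a$ when $M_0>0$.

We first bound from below the probability that $n_a=n_b$ for some distinct $a,b\in[K]$. For a given pair, $n_a+n_b$ is even and at most $8n\mu$ with probability at least $1/4$. So $\bP\{n_a=n_b\}\ge1/(16\sqrt{n\mu})$. Next consider two different pairs. If they are disjoint, with totals $m_1,m_2$, both are tied with conditional probability at most $\{(m_1+1)(m_2+1)\}^{-1/2}$. If they overlap, and the three classes have total $m_3$, both are tied with conditional probability at most $C/(m_3+1)$, by Stirling's formula. Since $\bE(\mathrm{Bin}(n,\theta)+1)^{-1}\le1/(n\theta)$, the probability is at most $C/(n\mu)$ in either case. Put $y=K^2/\sqrt{n\mu}=\sqrt{2K^5/n}$. By Bonferroni's inequality, a tie occurs with probability at least $y/64-Cy^2\ge y/128$.

A vertex is repeated in the training set with probability at most $n^{-2}$. The inequality
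\begin{equation}\label{eq:typical}
|n_0-n/2|+\sum_{a=1}^K|n_a-n\mu|\le n\mu/4
\end{equation}
fails with probability at most $128K^3/n$, because its left side has second moment at most $(K+1)n$. Both probabilities are $o(y)$. So with probability at least $y/256$ there is a tie $n_a=n_b=\ell$, no vertex is repeated, and eq.~\eqref{eq:typical} holds. In particular $n_0>0$.

On this event, put $\mathcal L=\{k\in[K]:n_k<\ell\}$ and
\[
\alpha=\frac1N\Big(n_0+\sum_{k\in\mathcal L}n_k+\ell\Big)\in(0,1).
\]
Consider a test sample at a new vertex, in a class $k\in[K]\setminus\mathcal L$. It has $M_k\ge\ell+1$. Its local rank therefore exceeds those of class $0$, of the classes in $\mathcal L$, and of at least one of the classes $a,b$. These contain at least $\alpha N$ samples, so the test sample is not covered. Thus $\cov_\alpha\le\frac12+|\mathcal L|\mu+n^{-3}$. On the other hand, eq.~\eqref{eq:typical} gives $\alpha\ge\frac12+|\mathcal L|\mu+\frac34\mu-\frac1N$. Hence $\cov_\alpha<\alpha-\mu/2$. Choosing $K=\min\{\lfloor1/(4t)\rfloor,\lfloor c_2n^{1/5}\rfloor\}$ gives $\mu/2\ge t$ and completes the proof.\qed

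\end{document}
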